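# A short self-contained proof of the Liu–Tsuchiya theorem on Stanley's order polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tsuchiya computed the Ehrhart coefficients of Stanley's order polytopes and determined all their signs. We prove their theorem in about a page, using nothing about Bernoulli numbers except their definition. The formula comes from one geometric sum. The signs come from one induction, which gives a lower and an upper bound at the same time. We also obtain, by hand, an order polytope with negative linear Ehrhart coefficient in every dimension $d\ge14$.

## 1. Introduction

The *order polytope* $\mathcal O_P$ of a finite poset $P$ is the set of order-preserving maps $P\to[0,1]$; see [7]. It has dimension $|P|$. Its Ehrhart polynomial $i(\mathcal O_P,t)$ counts the order-preserving maps $P\to\{0,1,\dots,t\}$. The polytope is *Ehrhart positive* if all coefficients of this polynomial are positive.

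Let $Q_k$ be the poset with one minimal element covered by $k$ other elements, and write $E_k(t)=i(\mathcal O_{Q_k},t)$. Define the Bernoulli numbers by

$$
\frac{xe^x}{e^x-1}=\sum_{n\ge0}B_n\frac{x^n}{n!}.
$$

Stanley observed that $E_{20}$ has a negative coefficient. The main result of Liu and Tsuchiya describes the whole family.

**Theorem 1** (Liu–Tsuchiya [4]). *Let $k\ge0$.*

**(a)** *We have*

$$
E_k(t)=1+\sum_{j=1}^{k}\frac{B_{k-j+1}+(k-j+1)}{k-j+1}\binom kj t^j+\frac{t^{k+1}}{k+1}.
$$

**(b)** *For $1\le j\le k$, the coefficient of $t^j$ is negative if $k-j+1$ is at least $20$ and divisible by $4$. Otherwise it is positive. Hence $\mathcal O_{Q_k}$ is Ehrhart positive if and only if $k<20$.*

In particular, $E_{4\ell+16}$ has exactly $\ell$ negative coefficients. This answers a question of Hibi, as noted in [4].

### Previous work

The proof in [4] quotes five properties of Bernoulli numbers and polynomials, together with a table of $B_0,\dots,B_{20}$. For (a), it expands Faulhaber's formula into a double sum, evaluates the linear coefficient using Bernoulli polynomials, and reaches the other coefficients by a recursion in $(j,k)$. For (b), it quotes the sign rule for Bernoulli numbers and reads the cases $n\le20$ from the table. It then runs an induction from $B_{20}$ using Euler's quadratic recurrence.

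I know of no simpler published proof. There is an evident shortcut for (b), which is to quote Euler's evaluation

$$
(-1)^{n/2-1}\frac{B_n}{n!}=\frac{2\zeta(n)}{(2\pi)^n}\qquad(n\ge2\text{ even})
\tag{1}
$$

(see [1]). This moves the work into a stronger analytic theorem, usually proved by Fourier series or by the partial fraction expansion of the cotangent.

Liu and Tsuchiya also gave non-Ehrhart-positive order polytopes in dimensions $14,\dots,20$, by computing seven Ehrhart polynomials from their $h^*$-polynomials. Separately, they checked by computer that all order polytopes of dimension at most $11$ are Ehrhart positive. Liu, Xin and Zhang [5] extended that check to dimension $13$. These exhaustive checks are independent of Theorem 1, and I neither use nor reprove them. Non-Ehrhart-positive order polytopes have recently been revisited in [6, §8.1].

### What is new

The contribution is the proof in Section 2, which establishes all of Theorem 1 without quoting any result.

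- All coefficients in (a) are read off at once from a geometric sum. Faulhaber's formula, Bernoulli polynomials, the double sum and the recursion in $(j,k)$ are not needed.
- One induction replaces the sign rule, the table and the growth estimate of [4]. It also replaces (1). It uses only formal power series, and no Bernoulli number beyond $B_4$ is evaluated.

The recurrence used in the induction is Euler's, as in [4]. Its derivation from a differential equation is classical [1, 2] and is included below. The bounds in Lemma 2 are weak forms of (1), with $6$ and $7$ in place of $2\pi$. The point is that these bounds pass through the recurrence by direct substitution and still locate the threshold $20$ exactly.

Section 3 is a supplement. It replaces the seven Ehrhart polynomials of [4] by two short sums.

## 2. Proof of Theorem 1

### The formula

If the minimal element of $Q_k$ has value $t+1-i$, then each of the other $k$ elements has $i$ possible values. So $E_k(t)=\sum_{i=1}^{t+1}i^k$, and

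$$
\sum_{k\ge0}E_k(t)\frac{x^k}{k!}
=e^x+e^{2x}+\dots+e^{(t+1)x}
=e^x+\frac{e^{tx}-1}{x}\left(\frac{xe^x}{e^x-1}+xe^x\right).
$$

The two factors on the right are $\sum_{j\ge1}t^jx^{j-1}/j!$ and $\sum_{n\ge0}(B_n+n)x^n/n!$. Comparing coefficients of $x^k$ gives

$$
E_k(t)=1+\sum_{\substack{j+n=k+1\\ j\ge1,\ n\ge0}}\frac{k!}{j!\,n!}\,(B_n+n)\,t^j .
\tag{2}
$$

This is (a). ∎

### The signs

The series $\frac{xe^x}{e^x-1}-\frac x2=\frac x2\coth\frac x2$ is even. Hence $B_1=\frac12$, and $B_n=0$ for odd $n\ge3$. For even $n\ge2$, put $b_n=(-1)^{n/2-1}B_n/n!$.

**Lemma 2.** *We have $b_2=\frac1{12}$, and*

$$
\frac2{7^n}<b_n<\frac2{6^n}\qquad\text{for all even }n\ge4 .
$$

*Proof.* Replacing $x$ by $\sqrt{-1}\,x$ in $\frac x2\coth\frac x2$ shows that

$$
g:=1-\frac x2\cot\frac x2=b_2x^2+b_4x^4+\cdots .
$$

Since $\cot'=-1-\cot^2$, we have $xg'+g=g^2+x^2/4$. Comparing coefficients gives $b_2=\frac1{12}$, $b_4=\frac1{720}$, and

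$$
(n+1)\,b_n=\frac{b_{n-2}}6+\sum_{\substack{4\le i\le n-4\\ i\text{ even}}}b_i\,b_{n-i}
\qquad(n\ge6\text{ even}).
\tag{3}
$$

The bounds hold for $n=4$, because $6^4<1440<7^4$.

Let $n\ge6$, and assume the bounds for $b_4,\dots,b_{n-2}$. The sum in (3) has $(n-6)/2$ terms. So replacing each $b_i$ by $2/r^i$ turns the right side of (3) into

$$
\Bigl(n-6+\frac{r^2}6\Bigr)\frac2{r^n}.
$$

By the induction hypothesis, this is a lower bound for $(n+1)b_n$ when $r=7$ and an upper bound when $r=6$. The factor in parentheses is greater than $n+1$ for $r=7$ and less than $n+1$ for $r=6$. Both bounds for $b_n$ follow. ∎

*Proof of (b).* By (2), the coefficient of $t^j$ has the sign of $B_n+n$, where $n=k-j+1\ge1$.

If $4\nmid n$, then $B_n\ge0$, so the coefficient is positive. If $4\mid n$, then Lemma 2 gives $B_n<0$ and

$$
\frac{2\,(n-1)!}{7^n}<\frac{|B_n|}{n}<\frac{2\,(n-1)!}{6^n}.
\tag{4}
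$$

When $n$ increases by $1$, the left and right sides of (4) are multiplied by $n/7$ and $n/6$ respectively.

- On $4\le n\le16$, the right side is therefore largest at an endpoint. Its endpoint values are $\frac1{108}$ and $\frac{875875}{944784}$, both less than $1$. So $B_n+n>0$.
- On $n\ge20$, the left side is increasing. At $n=20$ it exceeds $2$, because $19!>10^{17}>50^{10}>7^{20}$. So $B_n+n<-n<0$.

Finally, the constant and leading coefficients are positive, and $n$ runs through $1,\dots,k$. Thus $\mathcal O_{Q_k}$ is Ehrhart positive exactly when $k<20$. ∎

## 3. Supplement: every dimension $d\ge14$

The following slightly sharpens the existence statement of [4], since the negative coefficient is always the linear one.

**Corollary 3.** *For every $d\ge14$, some $d$-dimensional order polytope has a negative linear Ehrhart coefficient.*

*Proof.* Adding an isolated element to a poset multiplies the Ehrhart polynomial by $1+t$. This raises both the dimension and the linear coefficient by $1$. (Taking products with a segment is a standard device; compare [3].)

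If $k\ge20$ and $4\mid k$, then the linear coefficient of $E_k$ is $B_k+k<-20$, as shown above. Adding at most three isolated elements to these posets covers every $d\ge21$.

For the remaining dimensions we use, as in [4], the poset $P_{m,n}$ consisting of an $m$-element antichain lying entirely below an $n$-element antichain, with $m,n\ge1$. Sort the order-preserving maps by their largest value $t+1-s$ on the lower antichain, and separate the term $s=t+1$. This gives

$$
i(\mathcal O_{P_{m,n}},t)=(t+1)^n+\sum_{s=1}^{t}s^n\bigl((t+2-s)^m-(t+1-s)^m\bigr).
$$

By (2),

$$
\sum_{s=1}^t s^r=E_r(t)-(t+1)^r\equiv B_r\,t\pmod{t^2}.
$$

So the linear coefficient of the sum is found by setting $t=0$ in the summand and replacing each power $s^r$ by $B_r$. The linear Ehrhart coefficient of $\mathcal O_{P_{m,n}}$ is therefore

$$
c_{m,n}=n+\sum_{r=0}^{m-1}(-1)^r\binom mr\bigl(2^{m-r}-1\bigr)B_{n+r}.
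$$

We use the standard values $B_8=-\frac1{30}$, $B_{10}=\frac5{66}$, $B_{12}=-\frac{691}{2730}$ and $B_{14}=\frac76$, which also follow from (3). They give

$$
\begin{aligned}
c_{7,7}&=7-441B_8-525B_{10}-63B_{12}=-\tfrac{3041}{1430}<-2,\\
c_{5,11}&=11-75B_{12}-30B_{14}=-\tfrac{913}{182}<-5 .
\end{aligned}
$$

Adding at most two isolated elements to $P_{7,7}$ covers $14\le d\le16$. Adding at most four to $P_{5,11}$ covers $16\le d\le20$. ∎
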